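\documentclass[a4paper,11pt,reqno]{amsart}

\title{A short proof of Property (T) for Roelcke precompact Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbN}{\mathbb{N}}
\newcommand{\inv}{^{-1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
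\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\begin{abstract}
We give a short proof of Ibarluc\'ia's theorem that Roelcke precompact Polish groups have Kazhdan's Property~(T). We obtain the full statement: if such a group is not compact, then its smallest cocompact normal subgroup $G^\circ$ contains a free group $F$ of rank two on which every unitary representation of $G^\circ$ without invariant unit vectors is a multiple of the regular representation.

No model theory is used. The generators of $F$ come from a two-step recursion in the left completion of the group. In each representation we then grow an orthonormal basis that is permuted by $F$ and whose Schreier graph is a forest.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A topological group $G$ is \emph{Roelcke precompact} if for each neighborhood $U$ of the identity one has $G=UEU$ for some finite set $E$. Many of the best known non-locally compact Polish groups are of this kind, among them the unitary group of $\ell^2$, the infinite symmetric group, and the groups of measure-preserving and of non-singular transformations of the interval. All Roelcke precompact Polish (\emph{PRP}) groups have Kazhdan's Property~(T). The purpose of this note is to derive this directly from the definition.

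\subsection*{Background}
Bekka \cite{Bek03} proved Property~(T) for the unitary group, by finding a free subgroup whose generators form a Kazhdan set. Tsankov \cite{Tsa12} did the same for several oligomorphic groups and asked about arbitrary PRP groups. Evans and Tsankov \cite{ET16} settled the non-archimedean case. These three works depend on a classification of the unitary representations of the groups concerned.

The general case is due to Ibarluc\'ia \cite{Iba21}. Following Ben Yaacov and Tsankov \cite{BT16}, he regards $G$ as the automorphism group of an $\aleph_0$-categorical metric structure. He develops the combinatorics of a family of finite ``intervals'' in the free group, and uses local stability theory to build a system of relatively independent submodels indexed by these intervals. Metric imaginaries then serve to turn independence into orthogonality. Two further model-theoretic inputs are a theorem of Ben Yaacov \cite{Ben18}, which takes care of the compact quotients of $G$, and Ehrenfeucht--Mostowski models, which supply a free subgroup when $G$ has no non-trivial representations. Le Ma\^itre's Bourbaki lecture \cite{LM21} explains the method for the group of measure-preserving transformations. We know of no other proof of the general theorem.

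\subsection*{Results}
We reprove the main theorem of \cite{Iba21} in its entirety. The definition of Property~(T) is recalled in \S\ref{ss:T}.

\begin{theorem*}[Ibarluc\'ia]
Let $G$ be a PRP group. Then $G$ has Property~(T), and it has a smallest closed cocompact normal subgroup $G^\circ$. If $G$ is not compact, there is a free subgroup $F\leq G^\circ$ of rank two such that each unitary representation of $G^\circ$ without invariant unit vectors is, as a representation of $F$, a multiple of the left-regular representation.
\end{theorem*}

We also recover the Kazhdan constant $\sqrt{2-\sqrt3}$ for the generators of $F$, and the criterion of \cite{Iba21} for the existence of a finite Kazhdan set (Corollary~\ref{cor:finite}).

None of the ingredients of \cite{Iba21} listed above is assumed. In particular, we prove what we need of Ben Yaacov's theorem. Apart from textbook facts on topological groups and Hilbert spaces, the only result we quote is Kesten's computation of the spectral radius of the free group.

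\subsection*{Main ideas}
Let $S$ be the left completion of $G$. This is a monoid, and it acts by linear isometries on the space $H$ of every unitary representation of $G$. Roelcke precompactness gives a compactness property of $S$ (Lemma~\ref{lem:compact}). From it we get, in a few lines, that any $x,y\in S$ can be amalgamated: there are $u,v\in S$ with
\[
ux=vy,\qquad\text{and}\qquad u^*v=xy^*\ \text{ in every representation.}
\]
This one statement replaces both stability theory and the passage from independence to orthogonality.

Let $(s_n)$ be the periodic sequence $a,b,a\inv,b\inv,a,\dots$ in the free group $\mbF$ on $a,b$. Amalgamating repeatedly, we construct a homomorphism $\mbF\to G$ and a sequence $j_n\to1$ in $S$. The subspaces $H_n=j_nH$ increase to $H$, and $s_nH_n\subseteq H_{n+1}$. Since $s_n$ is the inverse of $s_{n-2}$, the spaces $H_n$ and $s_nH_n$ necessarily share $H_{n-2}$. The construction makes them orthogonal over this common part:
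\[
H_n\ominus H_{n-2}\ \perp\ s_nH_n\ominus H_{n-2}.
\]
When $H$ has no finite-dimensional subrepresentations, this also holds for $n=0,1$, with $H_{-2}=H_{-1}=0$.

We can now choose orthonormal bases $B_n$ of $H_n$, one after another, so that $B_n\cup s_nB_n\subseteq B_{n+1}$. At each stage the Schreier graph only acquires leaves and isolated vertices. So $\mbF$ permutes the basis $\bigcup_nB_n$ freely, which is the conclusion we want. Thus a single chain does the work of the system of intervals. The same forest argument, applied to the sets $j_nS$, shows that $\mbF\to G$ is injective, whether or not $G$ has any non-trivial representations.

Several ideas are borrowed. The reduction to $G^\circ$ and the plan of building the generators on a growing union of independent copies of one object are those of \cite{Iba21}, where the latter is traced to Kaplan and Simon \cite{KS19}. Extending partial automorphisms without closing a cycle is the method of \cite[\S3]{ET16}. The use of $S$ and of the products $x^*y$ comes from \cite{BT16}, and representations are extended to $S$ in \cite{LM21} as well. Amalgamation in $S$, without independence, appears in \cite[\S1]{Ben18}, and our amalgams are a form of the heir--coheir amalgams of model theory \cite[\S6.4]{Hod93}. What is new is the observation that these amalgams are directly orthogonal in every representation, and that one chain of them and one basis are enough.

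\noindent\hrulefill

\section{Preliminaries on the left completion and independence}

Topological groups are Hausdorff. A \emph{representation} is a strongly continuous unitary representation, and we usually write it as an action. It is \emph{weakly mixing} if it has no non-zero finite-dimensional subrepresentation. We will use twice that the vector of least norm in the closed convex hull of an orbit is invariant, being unique.

\subsection{The left completion}\label{ss:S}
Let $G$ be a Polish group, $d$ a compatible left-invariant metric, and $(S,d)$ the completion of $(G,d)$. We write $U_n$ for the open ball of radius $2^{-n}$ around $1$ in $G$. It is symmetric, and $U_{n+1}^2\subseteq U_n$.

Suppose $G$ acts continuously by isometries on a complete metric space $Y$. For $p\in Y$, the distance from $gp$ to $hp$ equals that from $p$ to $g\inv hp$. So $g\mapsto gp$ is uniformly continuous for $d$, and extends to $S$. In this way each $x\in S$ gives an isometric embedding $p\mapsto xp$ of $Y$ into itself, and $(x,p)\mapsto xp$ is jointly continuous.

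Taking $Y=S$, we see that $S$ is a monoid with jointly continuous multiplication and $d(xy,xz)=d(y,z)$. In particular, each set $xS$ is closed. The identity $(xy)p=x(yp)$ holds in every $Y$, by density. Taking for $Y$ the space $H$ of a representation, we see that each $x\in S$ acts on $H$ as a linear isometry. We write $x^*$ for its adjoint, so that $x^*x=1$, and $P_x=xx^*$ for the orthogonal projection onto $xH$.

We record that, for $x\in S$,
\begin{equation}\label{eq:units}
x\in G\iff xS=S\iff xy=1\text{ for some }y\in S.
\end{equation}
Indeed, if $xy=1$ and $g_n\to x$ with $g_n\in G$, then $d(g_n\inv,y)=d(1,g_ny)\to0$. Hence $(g_n)$ is Cauchy for the metric $d(g,h)+d(g\inv,h\inv)$, which is complete on any Polish group \cite[\S1.2]{BK96}, and so $x\in G$. The other implications are clear.

\subsection{The Roelcke precompact case}
From here to the end of the section, $G$ is a PRP group. The next lemma expresses the compactness of the space of orbit closures of $G$ in $S^2$; compare \cite[\S2]{BT16}.

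\begin{lem}\label{lem:compact}
Every sequence in $S$ has a subsequence $(z_n)$ for which there are $h_n\in G$ such that both $(h_n)$ and $(h_nz_n)$ converge in $S$.
\end{lem}
\begin{proof}
Since $G$ is dense and left translations are isometric, we may assume that the sequence lies in $G$. For each $n$, finitely many sets of the form $U_{n+1}fU_{n+1}$ cover $G$. A diagonal argument gives a subsequence such that, for each $n$, the terms $z_n,z_{n+1},\dots$ lie in a single one of them. Then $z_{n+1}=p_n\inv z_nq_n$ with $p_n,q_n\in U_n$. Put $h_0=1$ and $h_{n+1}=h_np_n$, so that $h_{n+1}z_{n+1}=h_nz_nq_n$. Both sequences move by less than $2^{-n}$ at step $n$, so they are Cauchy.
\end{proof}

\begin{cor}\label{cor:proper}
If $G$ is not compact, then $S\neq G$.
\end{cor}
\begin{proof}
If $S=G$, then the subsequence $z_n=h_n\inv(h_nz_n)$ of the lemma converges in $G$.
\end{proof}

\subsection{The Bohr compactification}
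Let $\phi\colon G\to K$ be the Bohr compactification of $G$. That is, $\phi$ is a continuous homomorphism with dense image into a compact group, and every continuous homomorphism from $G$ to a compact group factors through it. We set $G^\circ=\ker\phi$.

The following is due to Ben Yaacov \cite[Proposition~1.15 and Theorem~5.5]{Ben18}, who mentions that Tsankov has announced a more direct proof of surjectivity. Our argument for (1) adapts the one given for non-archimedean groups in \cite[\S2]{ET16}.

\begin{prop}\label{prop:Bohr}\leavevmode
\begin{enumerate}
\item The map $\phi$ is surjective and open. Hence $G/G^\circ\cong K$, and $G^\circ$ is the smallest closed cocompact normal subgroup of $G$.
\item The group $G^\circ$ is PRP.
\item Every representation of $G^\circ$ without invariant unit vectors is weakly mixing.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $U$ be a symmetric neighborhood of $1$, let $A=\ov{\phi(U)}$, and write $G=UEU$ with $E$ finite. The compact sets $A\phi(f)A$, $f\in E$, cover $K$. So those that contain $1$ cover a neighborhood of $1$, and each of them lies in $A^4$. It follows that $\ov{\phi(V)}$ is a neighborhood of $1$ for every neighborhood $V$ of $1$ in $G$.

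Therefore the sets $\ov{\phi(U_n)}$ form a countable base at $1$, and $K$ is metrizable. Moreover, the preimage of a closed nowhere dense subset of $K$ is nowhere dense, so $\phi(G)$ is non-meager by Baire's theorem. By Pettis's theorem, a non-meager analytic subgroup of a Polish group is open, hence closed \cite[9.9 and 21.6]{Kec95}. Thus $\phi(G)=K$. Finally, a continuous surjective homomorphism between Polish groups is open \cite[\S1.2]{BK96}. The minimality of $G^\circ$ is the universal property of $\phi$.

(2) Write $N=G^\circ$, and let $V$ be a symmetric open neighborhood of $1$ in $G$. Choose a symmetric neighborhood $U$ with $U^2\subseteq V$. A set $UfU$ that contains a point $f'$ is contained in $Vf'V$. Hence $N\subseteq VEV$ for some finite $E\subseteq N$. Let $W=V\cap\bigcap_{f\in E}fVf\inv$. As $\phi(W)$ is open and $K$ is compact, there is a finite $D\subseteq V$ with $\phi(V)\subseteq\phi(DW)$.

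Now take $g\in N$. Write $g=vfv'$ with $v,v'\in V$ and $f\in E$, and then $v=\nu cw$ with $\nu\in N$, $c\in D$ and $w\in W$. We have
\[
g=\nu\cdot(cfc\inv)\cdot\big(c\,(f\inv wf)\,v'\big).
\]
The two outer factors are in $V^3$. The first two factors are in $N$, hence so is the third. Thus $N=(N\cap V^3)E'(N\cap V^3)$ for the finite set $E'=\{cfc\inv:c\in D,\ f\in E\}\subseteq N$.

(3) By (2), we can apply (1) to $N$, so $N/N^\circ$ is compact. The subgroup $N^\circ$ is preserved by all topological automorphisms of $N$, so it is normal in $G$. The quotient $G/N^\circ$ is an extension of a compact group by a compact group, hence compact. By minimality, $N^\circ=N$. So every finite-dimensional representation of $N$ is trivial, and (3) follows.
\end{proof}

\subsection{Independence}

\begin{defin}
Let $p,q,r\in S$. We write
\begin{itemize}[leftmargin=20pt]
\item $p\ind_rq$ if $pS\cap qS=rS$, and $P_pP_q=P_r$ in every representation of $G$;
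\item $p\perp q$ if $P_pP_q=0$ in every weakly mixing representation of $G$.
\end{itemize}
\end{defin}

Both relations are preserved when all their arguments are multiplied on the left by some $t\in S$. Indeed, $t$ acts injectively on $S$, and we have $P_{tp}P_{tq}=tP_pP_qt^*$ and $P_{tr}=tP_rt^*$.

\begin{lem}[Amalgamation]\label{lem:amalgam}
For all $x,y\in S$ there are $u,v\in S$ with $ux=vy$ and $u\ind_{ux}v$.
\end{lem}
\begin{proof}
Choose $g_n\in G$ with $g_n\to x$, and let $z_n=yg_n\inv$. By Lemma~\ref{lem:compact}, after passing to a subsequence, there are $h_n\in G$ and $u,v\in S$ with $h_nz_n\to u$ and $h_n\to v$. As $d(g_n\inv x,1)=d(x,g_n)\to0$, we have $z_nx\to y$. Hence $ux=\lim h_nz_nx=vy$.

In particular, $uxS\subseteq uS\cap vS$. Conversely, suppose $up=vq$ with $p,q\in S$. Then $d(z_np,q)=d(h_nz_np,h_nq)\to0$. The points $z_np$ belong to the closed set $yS$, so $q\in yS$ and $vq\in vyS=uxS$.

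Finally, for vectors $\xi,\eta$ in any representation,
\[
\ip{u\xi,v\eta}=\lim_n\ip{z_n\xi,\eta}=\lim_n\ip{\xi,g_ny^*\eta}=\ip{\xi,xy^*\eta}.
\]
So $u^*v=xy^*$, and $P_uP_v=u(u^*v)v^*=(ux)(vy)^*=P_{ux}$.
\end{proof}

The recursion will start from the next lemma. The first paragraph of its proof is a standard argument on weak mixing; see for instance \cite{BR88}.

\begin{lem}\label{lem:perp}
There are $u,v\in S$ with $u\perp v$.
\end{lem}
\begin{proof}
Call a \emph{coefficient} any function $c(g)=\ip{g\xi,\eta}$ arising from a weakly mixing representation. We claim that $\inf_G\sum_i|c_i|^2=0$ for any finite family of coefficients $c_i$. Indeed, if $c_i$ arises from $\pi_i$, then this sum has the form $\ip{g\xi,\eta}$ for two vectors $\xi,\eta$ of $\bigoplus_i\pi_i\otimes\ov{\pi_i}$. If the infimum were positive, the closed convex hull of $G\xi$ would miss $0$, and so would contain a non-zero invariant vector. Then some $\pi_i$ would commute with a non-zero Hilbert--Schmidt operator $T$. An eigenspace of $T^*T$ for a non-zero eigenvalue would contradict weak mixing.

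For each $n$, cover $G$ by finitely many sets $U_nfU_n$. There is one of them, say $U_nf_nU_n$, on which $\inf|c|=0$ for \emph{every} coefficient $c$. Otherwise we could choose one counterexample for each set of the cover, and contradict the claim. Now for $c(g)=\ip{g\xi,\eta}$ and $p,q\in U_n$,
\[
|c(pf_nq)-c(f_n)|\leq\norm{q\xi-\xi}\,\norm{\eta}+\norm{\xi}\,\norm{p\inv\eta-\eta},
\]
and the right-hand side tends to $0$ as $n\to\infty$, uniformly in $p,q$. Therefore $c(f_n)\to0$ for every coefficient $c$. By Lemma~\ref{lem:compact}, along a subsequence, $h_nf_n\to u$ and $h_n\to v$ for some $h_n\in G$. Then $\ip{u\xi,v\eta}=\lim\ip{f_n\xi,\eta}=0$ in every weakly mixing representation.
\end{proof}

\noindent\hrulefill

\section{Forests and the free group}\label{s:forest}

Let $\mbF$ be the free group on $a,b$. We define its elements $s_n$, for $n\in\mbN=\{0,1,\dots\}$, by
\[
s_0=a,\qquad s_1=b,\qquad s_{n+2}=s_n\inv.
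\]
Each of the four letters $a^{\pm1},b^{\pm1}$ occurs infinitely often in this sequence.

\begin{lem}\label{lem:forest}
Let $\mbF$ act on the union $X$ of a chain of sets $X_0\subseteq X_1\subseteq\cdots$ such that $s_nX_n\subseteq X_{n+1}$ for all $n$. Put $X_{-2}=X_{-1}=\emptyset$, and suppose $m\in\mbN$ is such that
\[
X_n\cap s_nX_n\subseteq X_{n-2}\quad\text{for all }n\geq m.
\]
Then no non-trivial cyclically reduced word fixes a point outside $X_m$. If $m=0$, the action is free.
\end{lem}
\begin{proof}
Consider the Schreier graph $\Gamma$ of the action. For each $p\in X$ and each letter $s$, it has an edge $(p,s)$ from $p$ to $sp$, whose reverse is $(sp,s\inv)$. By a \emph{cycle} we mean a non-empty closed path in which no edge is followed, cyclically, by its reverse. A non-trivial cyclically reduced word that fixes $p$ traces a cycle through $p$.

Let $\Gamma_n$ be the subgraph with vertex set $X_n$ whose edges are the $(p,s_k)$ with $k<n$ and $p\in X_k$, together with their reverses. These graphs increase to $\Gamma$, so every cycle lies in one of them.

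Let $n\geq m$, and consider an edge $(p,s_n)$ with $p\in X_n$. If $s_np\in X_n$, then $s_np\in X_{n-2}$. So the edge is the reverse of $(s_np,s_{n-2})$, and is already in $\Gamma_n$. The remaining edges $(p,s_n)$ end at pairwise distinct vertices outside $X_n$. Hence $\Gamma_{n+1}$ is obtained from $\Gamma_n$ by adding leaves and isolated vertices, and every cycle of $\Gamma_{n+1}$ lies in $\Gamma_n$.

It follows that every cycle lies in $\Gamma_m$, which proves the first assertion. For the second, note that $\Gamma_0$ has no edges, and that every element of $\mbF$ is conjugate to a cyclically reduced word.
\end{proof}

\noindent\hrulefill

\section{A chain of independent copies}\label{s:chain}

We think of the sets $xS$, $x\in S$, as copies of $S$ inside itself. We now arrange a sequence of them into a chain adapted to an action of $\mbF$.

\begin{prop}\label{prop:chain}
Let $G$ be a non-compact PRP group. There are a homomorphism $\tau\colon\mbF\to G$ and a sequence $j_n\to1$ in $S$ such that:
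\begin{enumerate}
\item $j_nS\subsetneq j_{n+1}S$ and $\tau(s_n)j_nS\subseteq j_{n+1}S$ for all $n$;
\item $j_n\perp\tau(s_n)j_n$ for $n=0,1$;
\item $j_n\ind_{j_{n-2}}\tau(s_n)j_n$ for $n\geq2$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{The recursion.} We choose pairs $u_n,v_n\in S$ inductively. For $n=0,1$, Lemma~\ref{lem:perp} gives $u_n\perp v_n$. For $n\geq2$, we apply Lemma~\ref{lem:amalgam} to $x=u_{n-1}u_{n-2}$ and $y=u_{n-1}v_{n-2}$, and get
\begin{equation}\label{eq:rec}
u_nu_{n-1}u_{n-2}=v_nu_{n-1}v_{n-2}
\qquad\text{and}\qquad
u_n\ind_{u_nu_{n-1}u_{n-2}}v_n.
\end{equation}
Before going on to the next step, we may multiply $u_n$ and $v_n$ on the left by any one element of $S$. We do so twice. First we use an element of $S\setminus G$, which exists by Corollary~\ref{cor:proper}. By \eqref{eq:units}, this ensures that $u_nS\neq S$. Then we use $g\inv$, where $g\in G$ is close to $u_n$. This keeps $u_nS\neq S$ and brings $u_n$ as close to $1$ as we wish. We take it so close that
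\[
d(u_nw,w)<2^{-n}\quad\text{for $w=1$ and for all $w=u_{n-1}\cdots u_m$ with $0\leq m<n$.}
\]

\emph{The chain.} By this choice, the limits $j_m=\lim_nu_nu_{n-1}\cdots u_m$ exist, and
\[
j_m=j_{m+1}u_m,\qquad d(j_m,1)\leq2^{1-m}.
\]
So the sets $X_n=j_nS$ increase strictly. Their union is dense in $S$, because $j_nz\to z$ for every $z\in S$.

\emph{The generators.} Define isometric maps
\[
\theta_n\colon X_n\to X_{n+1},\qquad \theta_n(j_nz)=j_{n+1}v_nz.
\]
They commute with right multiplication by $S$. By \eqref{eq:rec},
\[
\theta_{n+2}\theta_n(j_nz)=\theta_{n+2}(j_{n+2}u_{n+1}v_nz)=j_{n+3}v_{n+2}u_{n+1}v_nz=j_{n+3}u_{n+2}u_{n+1}u_nz=j_nz.
\]
That is, $\theta_{n+2}\theta_n$ is the identity on $X_n$. Consequently, $\theta_{n+4}=\theta_{n+4}\theta_{n+2}\theta_n=\theta_n$ on $X_n$. The maps $\theta_n,\theta_{n+4},\theta_{n+8},\dots$ therefore have a common extension to an isometric map $\theta\colon S\to S$. By continuity $\theta$ commutes with right multiplication, so it is left multiplication by the element $t_n=\theta(1)$, which depends only on $n$ modulo $4$.

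We have $t_{n+2}t_nj_n=j_n$. Letting $n\to\infty$ within a residue class, we get $t_{n+2}t_n=1$. By \eqref{eq:units}, all the $t_n$ are in $G$, and $t_{n+2}=t_n\inv$. So there is a homomorphism $\tau\colon\mbF\to G$ with $\tau(s_n)=t_n$ for all $n$.

Finally, $\tau(s_n)j_n=j_{n+1}v_n$, which completes (1). Multiplying the relations between $u_n$ and $v_n$ on the left by $j_{n+1}$ gives (2) and (3).
\end{proof}

\noindent\hrulefill

\section{Property (T) for Roelcke precompact Polish groups}

\subsection{From independence to a free basis}

\begin{prop}\label{prop:free}
Every non-compact PRP group $G$ has a free subgroup $F$ of rank two that freely permutes an orthonormal basis in each weakly mixing representation of $G$.
\end{prop}
\begin{proof}
Take $\tau$ and $(j_n)$ from Proposition~\ref{prop:chain}, and let $F=\tau(\mbF)$. We let $\mbF$ act through $\tau$, which we omit from the notation.

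By (1) and (3) of that proposition, Lemma~\ref{lem:forest} applies with $m=2$ to the sets $X_n=j_nS$. So no non-trivial cyclically reduced word fixes a point of the non-empty set $X_3\setminus X_2$. Hence $\ker\tau$ contains no such word, and $\tau$ is injective.

Now let $H$ be a weakly mixing representation. Put $H_n=j_nH$ and $H_{-2}=H_{-1}=0$. By (1), the closed subspaces $H_n$ increase and $s_nH_n\subseteq H_{n+1}$. Their union is dense, since $j_n\to1$. By (2) and (3), for every $n\geq0$:
\begin{equation}\label{eq:orth}
\text{a vector of $s_nH_n$ that is orthogonal to $H_{n-2}$ is orthogonal to $H_n$.}
\end{equation}

We construct orthonormal bases $B_n$ of $H_n$ such that
\[
B_n\cup s_nB_n\subseteq B_{n+1}\qquad\text{and}\qquad B_n\cap s_nB_n=B_{n-2},
\]
where $B_{-2}=B_{-1}=\emptyset$. Choose $B_0$ arbitrarily, and suppose that $B_0,\dots,B_n$ have been chosen. The orthonormal set $s_nB_n$ contains $B_{n-2}$, because for $n\geq2$ we have $s_n\inv B_{n-2}=s_{n-2}B_{n-2}\subseteq B_n$. Its other elements are orthogonal to $H_{n-2}$, and hence to $H_n$ by \eqref{eq:orth}. So $B_n\cap s_nB_n=B_{n-2}$, and $B_n\cup s_nB_n$ is an orthonormal subset of $H_{n+1}$. We extend it to an orthonormal basis $B_{n+1}$ of $H_{n+1}$.

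The union $\bigcup_nB_n$ is an orthonormal basis of $H$, and each of the four letters maps it into itself. By Lemma~\ref{lem:forest} with $m=0$, the action of $\mbF$ on it is free.
\end{proof}

\subsection{Kazhdan sets}\label{ss:T}
Let $Q\subseteq G$ be compact and $\epsilon>0$. We call $(Q,\epsilon)$ a \emph{Kazhdan pair}, and $Q$ a \emph{Kazhdan set}, if $\max_{g\in Q}\norm{g\xi-\xi}\geq\epsilon\norm{\xi}$ for all vectors $\xi$ in all representations of $G$ without invariant unit vectors. The group has \emph{Property~(T)} if it has a Kazhdan pair. For a compact group $K$, the pair $(K,1)$ is Kazhdan: if all of $K$ moves $\xi$ by less than $\norm{\xi}$, then the closed convex hull of $K\xi$ misses $0$.

Kesten \cite{Kes59} showed that the operator $a+a\inv+b+b\inv$ has norm $2\sqrt3$ on $\ell^2(\mbF)$. So in any multiple of the left-regular representation,
\begin{equation}\label{eq:Kesten}
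\norm{a\xi-\xi}^2+\norm{b\xi-\xi}^2=4\norm{\xi}^2-\ip{(a+a\inv+b+b\inv)\xi,\xi}\geq2\kappa^2\norm{\xi}^2,
\end{equation}
where $\kappa=\sqrt{2-\sqrt3}$.

We can now conclude. The passage from $G^\circ$ to $G$ is the usual argument for extensions \cite[\S1.7]{BHV08}, which we include for completeness.

\begin{theorem}\label{thm:main}
Let $G$ be a PRP group, and let $G^\circ$ be its smallest closed cocompact normal subgroup.
\begin{enumerate}
\item If $G$ is not compact, then $G^\circ$ has a subgroup $F$, freely generated by a two-element set $Q_0$, on which every representation of $G^\circ$ without invariant unit vectors is a multiple of the left-regular representation. Moreover, $(Q_0,\kappa)$ is a Kazhdan pair for $G^\circ$.
\item $G$ has Property~(T).
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Proposition~\ref{prop:Bohr}, $G^\circ$ exists and is PRP, and its representations without invariant unit vectors are weakly mixing. It is not compact, because $G/G^\circ$ is compact and $G$ is not. Apply Proposition~\ref{prop:free} to $G^\circ$. Each $F$-orbit in the resulting basis spans a copy of $\ell^2(F)$, so the representation is a direct sum of such copies. The last assertion follows from \eqref{eq:Kesten}.

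(2) We may assume that $G$ is not compact. Let $\phi\colon G\to K\cong G/G^\circ$ be the Bohr compactification. We claim:
\begin{equation}\label{eq:ext}
\text{if $Q\subseteq G$ is compact and $\phi(Q)$ is Kazhdan for $K$, then $Q\cup Q_0$ is Kazhdan for $G$.}
\end{equation}
Let $(\phi(Q),\epsilon)$ be a Kazhdan pair, and let $H$ be a representation of $G$ without invariant unit vectors. Split it as $H'\oplus H''$, where $H'$ is the space of $G^\circ$-invariant vectors. Both summands are $G$-invariant. The first is a representation of $K$ without invariant unit vectors, and the second is such a representation of $G^\circ$. A unit vector has a component of norm at least $1/\sqrt2$ in one of them. So some element of $Q\cup Q_0$ moves it by at least $\min(\epsilon,\kappa)/\sqrt2$.

It remains to find a compact $Q$ with $\phi(Q)=K$. Fix a complete compatible metric on $G$. Since $\phi$ is open and onto and $K$ is compact, we can successively choose finite sets $C_n\subseteq G$ whose open $2^{-n}$-neighborhoods $O_n$ satisfy $\phi(O_n)=K$ and $C_{n+1}\subseteq O_n$. The closure $Q$ of $\bigcup_nC_n$ is totally bounded, hence compact. Given $k\in K$, pick $g_n\in O_n$ with $\phi(g_n)=k$. This sequence has a cluster point in $Q$, which $\phi$ sends to $k$.
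\end{proof}

\begin{cor}\label{cor:finite}
A PRP group $G$ admits a finite Kazhdan set exactly when its Bohr compactification $K$ admits one.
\end{cor}
\begin{proof}
We may assume that $G$ is not compact. As $\phi$ is onto, it maps Kazhdan sets of $G$ to Kazhdan sets of $K$. Conversely, lift a finite Kazhdan set of $K$ to a finite subset of $G$ and apply \eqref{eq:ext}.
\end{proof}

\noindent\hrulefill

\end{document}
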